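\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand*{\CF}{\mathcal{F}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\EE}[1]{\E\left[#1\right]}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand*{\nrm}[1]{\left\| #1 \right\|}
\newcommand*{\abs}[1]{\left| #1 \right|}
\newcommand{\Zbar}{\overline{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the asymptotic normality of the averaged stochastic gradient estimator of the geometric median in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

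\begin{abstract}
The geometric median of a large sample of high dimensional or functional data can be estimated in one pass by averaging the iterates of a stochastic gradient algorithm. Cardot, C\'enac and Zitt proved that, in any separable Hilbert space, this estimator is asymptotically normal with the efficient covariance. We give a short and elementary proof of their theorem. The main observation is that the hyperbolic cosine of the distance to the median satisfies, in expectation, a scalar linear recursive inequality. This gives the rate of convergence in quadratic mean without almost sure convergence, localization, spectral theory or higher moments. The averaged estimator is then compared with a mean of independent bounded vectors, so the ordinary central limit theorem is the only limit theorem required. The proof uses a single inverse moment, at the median itself, and also covers planar distributions with a bounded density.
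\end{abstract}

\section{Introduction}

When observations are numerous, high dimensional and possibly contaminated, one needs a location estimator that resists outliers and does not require the sample to be stored. The geometric median \citep{Hal48,Kem87} meets the first requirement. To meet the second, \citet{CCZ13} proposed to move a point $Z_n$ by a small step towards each new observation and to average its successive positions. Their main result (Theorem~3.4 in their paper) is a central limit theorem for this average in a separable Hilbert space, with the limiting covariance known for the empirical median. The purpose of this note is to simplify its proof.

\medskip

Most of the work lies in bounding $\nrm{Z_n-m}$, where $m$ is the median. The mean force that pulls $Z_n$ towards $m$ is bounded, so the usual recursion for $\E\nrm{Z_n-m}^2$ does not close. \citet{CCZ13} prove strong convexity on balls and almost sure convergence, diagonalize the Hessian, and control products of operators on an increasing sequence of events. They conclude with the central limit theorem of \citet{Jak88} for Hilbert valued martingales. The classical finite dimensional argument of \citet{PJ92} also goes through almost sure convergence, localization, matrix products and a martingale limit theorem. Bounds without localization were obtained by \citet{CCG17} and \citet{GB16}, who couple the recursion with another one for a higher moment. This approach was extended to locally strongly convex objectives by \citet{GB19a,GB19b}, and the recent work of \citet{GGRS26} also starts from a fourth moment. \citet{GB21} first bounds the second moment of the excess loss instead.

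\medskip

The closest works in spirit are \citet{GP23} and \citet{ZHCX25}, from which we take the idea of a Lyapunov function that is polynomial near the minimizer and exponential far from it. The former use $f^qe^{\phi(f)}$, where the objective $f$ on $\R^d$ has a bounded Lipschitz Hessian, and discuss the geometric median among their examples. The latter construct a piecewise function, for objectives on $\R^d$ with a Lipschitz gradient.

We use $\cosh\nrm{Z_n-m}-1$. The hyperbolic cosine of the norm is a known tool for martingale inequalities \citep{Pin94}. Its advantage here is that one step of the algorithm is controlled by the addition formula for $\cosh$. There is no Taylor remainder, no distinction between near and far points, and no smoothness requirement on the objective. The rest of the proof combines two known devices. One is the summation by parts of \citet{Pel00}, also used by \citet{CCZ13}. The other is the splitting of the noise into an i.i.d.\ part and a small martingale, as in \citet{PJ92} and \citet{SZ22}.

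\medskip

Section~\ref{sec:setting} contains the assumptions, the properties of the median that we need, and the algorithm. The convergence results are stated in Section~\ref{sec:results} and discussed in Section~\ref{sec:remarks}. Complete proofs are given in Section~\ref{sec:proofs}.

\section{The geometric median and its recursive estimators}\label{sec:setting}

\subsection{Notation and assumptions}

Let $X$ be a random variable with values in a real separable Hilbert space $H$. Its geometric median $m$ is the minimizer of
\[
G(z)=\EE{\nrm{X-z}-\nrm{X}},\qquad z\in H .
\]
We write $Y=X-m$ and make two assumptions.
\begin{itemize}
\item[\bf A.] No straight line of $H$ contains $X$ almost surely.
\item[\bf B.] For some $p\in(1,2]$, the constant $K=\EE{\nrm{Y}^{-p}}$ is finite.
\end{itemize}
The median is well defined under (A), see \citet{Kem87}, and (B) implies that $Y\neq0$ almost surely. Assumption (A) is (A1) of \citet{CCZ13}. Their (A3) requires $\E\nrm{Y-h}^{-2}$ to be bounded for $h$ in a ball centered at $0$, so it implies (B) with $p=2$. Their (A2) will not be needed.

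Set $u(x)=x/\nrm{x}$ for $x\ne0$, and $u(0)=0$. For $y\neq0$, let $P_yh=h-\scal{u(y),h}u(y)$ be the orthogonal projection of $h$ onto $y^\perp$. With the notation $(x\otimes x)h=\scal{x,h}x$, define
\[
\Phi(z)=-\EE{u(X-z)},\qquad
\Gamma_mh=\EE{\frac{P_Yh}{\nrm{Y}}},\qquad
\Sigma=\EE{u(Y)\otimes u(Y)} .
\]
One may think of $\Phi$ as the gradient of $G$ and of $\Gamma_m$ as its Hessian at $m$, but only these formulas are used. The operator $\Gamma_m$ is self-adjoint, with norm at most $\E\nrm{Y}^{-1}<\infty$.

\subsection{Some convexity and regularity properties}

All the information we need about $G$ comes from the increment
\[
D(y,h)=u(y)-u(y-h).
\]

\begin{lem}\label{lem:sign}
Let $y,h\in H$ with $y\neq0$, let $p\in[1,2]$ and put $t=\nrm{h}/\nrm{y}$. Then
\[
\scal{D(y,h),h}\geq\frac{\nrm{P_yh}^2}{2(\nrm{y}+\nrm{h})},\qquad
\nrm{D(y,h)}^2\leq4t^p,\qquad
\nrm{D(y,h)-\frac{P_yh}{\nrm{y}}}\leq4t^p .
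\]
\end{lem}

Bounds like the last two are standard in the study of the empirical median, see for instance \citet{MNO10}. Taking expectations leads to the following statement.

\begin{prop}\label{prop:mean}
Under (A) and (B), we have $\EE{u(Y)}=0$, and there is $\kappa\in(0,1)$ such that, for all $h\in H$,
\begin{align}
\scal{\Gamma_mh,h}&\geq\kappa\nrm{h}^2, &
\scal{\Phi(m+h),h}&\geq\frac{\kappa}{2}\,\frac{\nrm{h}^2}{1+\nrm{h}}, \label{eq:lower}\\
\E\nrm{D(Y,h)}^2&\leq4K\nrm{h}^p, &
\nrm{\Phi(m+h)-\Gamma_mh}&\leq4K\nrm{h}^p. \label{eq:upper}
\end{align}
In particular, $\Gamma_m$ has a bounded inverse.
\end{prop}

\subsection{The algorithm and its average}

Let $X_1,X_2,\dots$ be independent copies of $X$, and let $Z_1$ be a bounded random variable independent of $(X_n)_{n\geq2}$. The estimators of \citet{CCZ13} are
\begin{equation}\label{eq:algo}
Z_{n+1}=Z_n+\gamma_n\,u(X_{n+1}-Z_n),\qquad \Zbar_n=\frac1n\sum_{k=1}^nZ_k ,
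\end{equation}
where $\gamma_n=c_\gamma n^{-\alpha}$, with $c_\gamma>0$ and $\alpha\in(\frac12,1)$. We put $T_n=Z_n-m$, $Y_n=X_n-m$ and $\CF_n=\sigma(Z_1,X_2,\dots,X_n)$. Each $T_n$ is a bounded random variable and, since $X_{n+1}$ is independent of $\CF_n$,
\begin{equation}\label{eq:cond}
\EE{u(X_{n+1}-Z_n)\mid\CF_n}=-\Phi(Z_n).
\end{equation}

\section{Convergence results}\label{sec:results}

\subsection{Rate of convergence of the stochastic gradient algorithm}

The next inequality replaces the usual expansion of $\nrm{T_{n+1}}^2$. Its right-hand side is the one in the hyperbolic law of cosines, and it expresses the classical fact that two segments issued from a point spread faster in the hyperbolic plane than in the Euclidean one.

\begin{lem}\label{lem:cosh}
For all $h,e\in H$ with $\nrm{e}\leq1$ and all $\gamma\geq0$,
\[
\cosh\nrm{h+\gamma e}\leq\cosh\nrm{h}\,\cosh\gamma+\scal{u(h),e}\,\sinh\nrm{h}\,\sinh\gamma .
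\]
\end{lem}

This bound is affine in $e$, so its conditional expectation along the algorithm is given by \eqref{eq:cond}. We deduce the rate of convergence.

\begin{prop}\label{prop:rate}
Under (A) and (B), there is a constant $C$ such that, for all $n\geq1$,
\[
\tfrac12\,\E\nrm{Z_n-m}^2\leq\EE{\cosh\nrm{Z_n-m}-1}\leq C\gamma_n .
\]
\end{prop}

\subsection{Asymptotic normality of the averaged algorithm}

\begin{thm}\label{thm:clt}
Assume (A), and (B) with $p=2$ or, more generally, with some $p\in(1/\alpha,2]$. Then
\begin{equation}\label{eq:bahadur}
\sqrt n\,(\Zbar_n-m)=\frac1{\sqrt n}\sum_{k=1}^n\Gamma_m^{-1}u(Y_{k+1})+R_n,
\qquad
\E\nrm{R_n}=O\left(n^{-\frac{1-\alpha}{2}}+n^{-\frac{p\alpha-1}{2}}\right),
\end{equation}
and consequently
\[
\sqrt n\,(\Zbar_n-m)\xrightarrow[n\to\infty]{\mathcal L}\mathcal N\left(0,\Gamma_m^{-1}\Sigma\,\Gamma_m^{-1}\right)\quad\text{in }H .
\]
\end{thm}

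The case $p=2$ contains Theorem~3.4 of \citet{CCZ13}, for every $c_\gamma>0$ and every $\alpha\in(\frac12,1)$.

\begin{rem}
Allowing $p<2$ adds nothing to the length of the proof and is useful in the plane. A nondegenerate Gaussian vector in $\R^2$ has $\E\nrm{Y}^{-2}=\infty$, so the original assumptions exclude it. On the other hand, any law on $\R^2$ with a bounded density satisfies (B) for all $p<2$, and Theorem~\ref{thm:clt} applies to it for every $\alpha\in(\frac12,1)$.
\end{rem}

\begin{rem}
The convergence in law remains true if $Z_1$ is unbounded. Indeed, the trajectories started at $Z_1$ and at $Z_1\mathbf 1_{\{\nrm{Z_1}\leq M\}}$ coincide outside the event $\{\nrm{Z_1}>M\}$, whose probability tends to $0$ as $M\to\infty$.
\end{rem}

\section{Concluding remarks}\label{sec:remarks}

Three features account for the brevity of the argument. First, every point is compared with $m$ only. We therefore need neither the existence of a Hessian away from $m$, nor its positivity on balls, nor its Lipschitz continuity, and atoms away from $m$ require no special treatment. Second, Proposition~\ref{prop:rate} follows from one scalar recursion, valid on the whole probability space, with no preliminary convergence result or moment bound. Third, the leading term in \eqref{eq:bahadur} is a sum of i.i.d.\ vectors, so there are no conditional covariance operators or tightness conditions to check.

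The proof of Proposition~\ref{prop:rate} uses (B) only through $\PP(X=m)=0$, and it works for every $\alpha\in(0,1)$. The bound $\E\nrm{Z_n-m}^2=O(\gamma_n)$, obtained by \citet{CCG17} under uniform inverse moment conditions, thus holds without any moment condition.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Lemma~\ref{lem:sign} and Proposition~\ref{prop:mean}}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Dividing $y$ and $h$ by $\nrm{y}$, we may assume that $\nrm{y}=1$ and $t=\nrm{h}$. If $h=y$, then $D(y,h)=y$, $P_yh=0$ and $t=1$, and the claims are clear. Otherwise write $y-h=sv$ with $s>0$ and $\nrm{v}=1$, so that $\abs{s-1}\leq t$. Put $a=\scal{y,v}$ and
\begin{equation}\label{eq:d}
d=D(y,h)=y-v=h+(s-1)v .
\end{equation}
We have $\scal{d,h}=\scal{y-v,y-sv}=(1+s)(1-a)$. The first claim follows, because
\[
\nrm{P_yh}^2=s^2(1-a^2)\leq2s^2(1-a)\leq2(1+t)\scal{d,h}.
\]
Next, \eqref{eq:d} gives $\nrm{d}\leq2\min(1,t)$ and $P_yd-P_yh=(s-1)P_yv=(1-s)P_yd$. Since $\scal{d,y}=1-a=\frac12\nrm{d}^2$, we get
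\[
d-P_yh=(1-s)P_yd+\tfrac12\nrm{d}^2y .
\]
Thus $\nrm{d}^2$ and $\nrm{d-P_yh}$ are both at most $2t\nrm{d}\leq4\min(t,t^2)\leq4t^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Since $Y\neq0$ a.s., dominated convergence shows that $s\mapsto G(m+sh)$ has derivative $-\E\scal{u(Y),h}$ at its minimum point $s=0$. Hence $\EE{u(Y)}=0$, and
\begin{equation}\label{eq:PhiD}
\Phi(m+h)=\EE{D(Y,h)} .
\end{equation}
The last two bounds of Lemma~\ref{lem:sign} now give \eqref{eq:upper}.

For \eqref{eq:lower}, let $Q(h)=\EE{\nrm{P_Yh}^2/(1+\nrm{Y})}$. By the definition of $\Gamma_m$, and by the first bound of Lemma~\ref{lem:sign} together with $\nrm{Y}+\nrm{h}\leq(1+\nrm{Y})(1+\nrm{h})$,
\[
\scal{\Gamma_mh,h}\geq Q(h),\qquad \scal{\Phi(m+h),h}\geq\frac{Q(h)}{2(1+\nrm{h})}.
\]
It remains to bound $Q$ from below. For unit vectors $e,e'$, the operator $e\otimes e+e'\otimes e'$ multiplies the orthogonal vectors $e\pm e'$ by $1\pm\scal{e,e'}$ and vanishes on their orthogonal complement. Its norm is therefore $1+\abs{\scal{e,e'}}$, so
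\[
\nrm{P_eh}^2+\nrm{P_{e'}h}^2\geq\left(1-\abs{\scal{e,e'}}\right)\nrm{h}^2 .
\]
Taking $e=u(Y)$ and $e'=u(Y')$, where $Y'$ is an independent copy of $Y$, we obtain
\[
Q(h)\geq\kappa\nrm{h}^2,\qquad\text{with}\quad
\kappa=\frac12\,\EE{\frac{1-\abs{\scal{u(Y),u(Y')}}}{1+\nrm{Y}+\nrm{Y'}}}\leq\frac12 .
\]
If $\kappa$ were zero, Fubini's theorem would give $y'\neq0$ such that $u(Y)=\pm u(y')$ a.s. Then $X$ would lie a.s.\ on the line $m+\R y'$, contrary to (A).
\end{proof}

\subsection{Proofs of Lemma~\ref{lem:cosh} and Proposition~\ref{prop:rate}}

\begin{proof}[Proof of Lemma~\ref{lem:cosh}]
With $r=\nrm{h}$ and $a=\scal{u(h),e}\in[-1,1]$,
\[
\nrm{h+\gamma e}^2\leq r^2+2ar\gamma+\gamma^2=\tfrac{1+a}2\,(r+\gamma)^2+\tfrac{1-a}2\,(r-\gamma)^2 .
\]
The function $x\mapsto\cosh\sqrt x=\sum_{j\geq0}x^j/(2j)!$ is increasing and convex on $[0,\infty)$. Hence
\[
\cosh\nrm{h+\gamma e}\leq\tfrac{1+a}2\cosh(r+\gamma)+\tfrac{1-a}2\cosh(r-\gamma)
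=\cosh r\cosh\gamma+a\sinh r\sinh\gamma . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
The first inequality is $r^2/2\leq\cosh r-1$. For the second, let $c=\kappa/4$ and $v_n=\EE{\cosh\nrm{T_n}-1}$, which is finite because $T_n$ is bounded. For $r\geq0$, the number $\cosh r-1$ is at most $\sinh r$ and at most $r\sinh r$. So \eqref{eq:lower} gives, with $r=\nrm{h}$,
\[
\scal{u(h),\Phi(m+h)}\sinh r\geq\frac\kappa2\,\frac{r\sinh r}{1+r}\geq c\,(\cosh r-1).
\]
Apply Lemma~\ref{lem:cosh} to $T_{n+1}=T_n+\gamma_nu(X_{n+1}-Z_n)$ and take expectations. By \eqref{eq:cond} and the last display,
\begin{equation}\label{eq:rec}
1+v_{n+1}\leq(1+v_n)\cosh\gamma_n-c\,v_n\sinh\gamma_n .
\end{equation}

We finish with the usual induction, which goes back to \citet{Chu54}. Since $0<\alpha<1$, there is $n_0$ such that $\gamma_n\leq c/2$ and $c\gamma_n/4\geq1/n$ for all $n\geq n_0$. For such $n$ we have $\cosh\gamma_n\leq1+\gamma_n^2$ and $\sinh\gamma_n\geq\gamma_n$, so \eqref{eq:rec} yields
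\[
v_{n+1}\leq\left(1-\tfrac c2\gamma_n\right)v_n+\gamma_n^2 .
\]
Choose $C\geq4/c$ such that $v_n\leq C\gamma_n$ for all $n\leq n_0$. If $n\geq n_0$ and $v_n\leq C\gamma_n$, then
\[
v_{n+1}\leq C\gamma_n\left(1-\tfrac c4\gamma_n\right)\leq C\gamma_n\left(1-\tfrac1n\right)\leq C\gamma_{n+1},
\]
because $\gamma_{n+1}/\gamma_n\geq n/(n+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

Let $\delta_k=\Phi(Z_k)-\Gamma_mT_k$ and $\varepsilon_{k+1}=D(Y_{k+1},T_k)-\Phi(Z_k)$. By \eqref{eq:algo},
\[
\frac{T_{k+1}-T_k}{\gamma_k}=u(Y_{k+1}-T_k)=u(Y_{k+1})-\Gamma_mT_k-\delta_k-\varepsilon_{k+1}.
\]
Summing over $k$ shows that the remainder $R_n$ defined by \eqref{eq:bahadur} satisfies
\begin{equation}\label{eq:three}
-\sqrt n\,\Gamma_mR_n=\sum_{k=1}^n\frac{T_{k+1}-T_k}{\gamma_k}+\sum_{k=1}^n\delta_k+\sum_{k=1}^n\varepsilon_{k+1}.
\end{equation}
By Proposition~\ref{prop:rate} and Jensen's inequality, $\E\nrm{T_k}^q=O(k^{-q\alpha/2})$ for $q=1$ and $q=p$.

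The first sum in \eqref{eq:three} equals
\[
\frac{T_{n+1}}{\gamma_n}-\frac{T_1}{\gamma_1}-\sum_{k=2}^n\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right)T_k .
\]
Since $\gamma_k^{-1}-\gamma_{k-1}^{-1}=O(k^{\alpha-1})$, its expected norm is $O\big(n^{\alpha/2}+\sum_{k\leq n}k^{\alpha/2-1}\big)=O(n^{\alpha/2})$.

For the other two sums, put $S_n=4K\sum_{k=1}^n\E\nrm{T_k}^p$, which is $O(n^{1-p\alpha/2})$ because $p\alpha<2$. By \eqref{eq:upper}, the second sum has expected norm at most $S_n$. By \eqref{eq:PhiD}, $\Phi(Z_k)$ is the conditional mean of $D(Y_{k+1},T_k)$ given $\CF_k$. The $\varepsilon_{k+1}$ are thus bounded martingale differences, hence orthogonal, and \eqref{eq:upper} gives
\[
\E\Big\|\sum_{k=1}^n\varepsilon_{k+1}\Big\|^2=\sum_{k=1}^n\E\nrm{\varepsilon_{k+1}}^2\leq\sum_{k=1}^n\E\nrm{D(Y_{k+1},T_k)}^2\leq S_n .
\]

Altogether, $\sqrt n\,\E\nrm{\Gamma_mR_n}\leq O(n^{\alpha/2})+S_n+\sqrt{S_n}=O(n^{\alpha/2}+n^{1-p\alpha/2})$. As $\Gamma_m^{-1}$ is bounded, this proves \eqref{eq:bahadur}. In particular $R_n\to0$ in probability, since $\alpha<1<p\alpha$.

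Finally, recall the classical central limit theorem \citep[Chapter~10]{LT91}: if $W_1,W_2,\dots$ are i.i.d.\ centered random variables in a separable Hilbert space and $\E\nrm{W_1}^2<\infty$, then $n^{-1/2}\sum_{k\leq n}W_k$ converges in law to $\mathcal N(0,\EE{W_1\otimes W_1})$. The variables $W_k=\Gamma_m^{-1}u(Y_{k+1})$ are i.i.d., bounded and centered, with covariance $\Gamma_m^{-1}\Sigma\,\Gamma_m^{-1}$. Slutsky's lemma completes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Cardot et~al.(2017)]{CCG17}
Cardot, H., C\'enac, P. and Godichon-Baggioni, A. (2017).
Online estimation of the geometric median in Hilbert spaces: nonasymptotic confidence balls.
\emph{Ann. Statist.}, 45(2):591--614.

\bibitem[Cardot et~al.(2013)]{CCZ13}
Cardot, H., C\'enac, P. and Zitt, P.-A. (2013).
Efficient and fast estimation of the geometric median in Hilbert spaces with an averaged stochastic gradient algorithm.
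\emph{Bernoulli}, 19(1):18--43. arXiv:1101.4316.

\bibitem[Chung(1954)]{Chu54}
Chung, K.~L. (1954).
On a stochastic approximation method.
\emph{Ann. Math. Statist.}, 25:463--483.

\bibitem[Gadat and Panloup(2017)]{GP23}
Gadat, S. and Panloup, F. (2017).
Optimal non-asymptotic bound of the Ruppert--Polyak averaging without strong convexity.
arXiv:1709.03342.

\bibitem[Godichon-Baggioni(2016)]{GB16}
Godichon-Baggioni, A. (2016).
Estimating the geometric median in Hilbert spaces with stochastic gradient algorithms: $L^p$ and almost sure rates of convergence.
\emph{J. Multivariate Anal.}, 146:209--222. arXiv:1504.02267.

\bibitem[Godichon-Baggioni(2019a)]{GB19a}
Godichon-Baggioni, A. (2019a).
$L^p$ and almost sure rates of convergence of averaged stochastic gradient algorithms: locally strongly convex objective.
\emph{ESAIM Probab. Stat.}, 23:841--873. arXiv:1609.05479.

\bibitem[Godichon-Baggioni(2019b)]{GB19b}
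Godichon-Baggioni, A. (2019b).
Online estimation of the asymptotic variance for averaged stochastic gradient algorithms.
\emph{J. Statist. Plann. Inference}, 203:1--19. arXiv:1702.00931.

\bibitem[Godichon-Baggioni(2021)]{GB21}
Godichon-Baggioni, A. (2021).
Convergence in quadratic mean of averaged stochastic gradient algorithms without strong convexity nor bounded gradient.
arXiv:2107.12058.

\bibitem[Guillot et~al.(2026)]{GGRS26}
Guillot, P., Godichon-Baggioni, A., Robin, S. and Sansonnet, L. (2026).
Geometric median and missing data.
arXiv:2612.26202.

\bibitem[Haldane(1948)]{Hal48}
Haldane, J. B.~S. (1948).
Note on the median of a multivariate distribution.
\emph{Biometrika}, 35:414--417.

\bibitem[Jakubowski(1988)]{Jak88}
Jakubowski, A. (1988).
Tightness criteria for random measures with application to the principle of conditioning in Hilbert spaces.
\emph{Probab. Math. Statist.}, 9:95--114.

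\bibitem[Kemperman(1987)]{Kem87}
Kemperman, J. H.~B. (1987).
The median of a finite measure on a Banach space.
In \emph{Statistical Data Analysis Based on the $L_1$-Norm and Related Methods}, pages 217--230. North-Holland.

\bibitem[Ledoux and Talagrand(1991)]{LT91}
Ledoux, M. and Talagrand, M. (1991).
\emph{Probability in Banach Spaces}. Springer.

\bibitem[M\"ott\"onen et~al.(2010)]{MNO10}
M\"ott\"onen, J., Nordhausen, K. and Oja, H. (2010).
Asymptotic theory of the spatial median.
\emph{IMS Collections}, 7:182--193.

\bibitem[Pelletier(2000)]{Pel00}
Pelletier, M. (2000).
Asymptotic almost sure efficiency of averaged stochastic algorithms.
\emph{SIAM J. Control Optim.}, 39:49--72.

\bibitem[Pinelis(1994)]{Pin94}
Pinelis, I. (1994).
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann. Probab.}, 22:1679--1706.

\bibitem[Polyak and Juditsky(1992)]{PJ92}
Polyak, B.~T. and Juditsky, A.~B. (1992).
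Acceleration of stochastic approximation by averaging.
\emph{SIAM J. Control Optim.}, 30:838--855.

\bibitem[Shao and Zhang(2021)]{SZ22}
Shao, Q.-M. and Zhang, Z.-S. (2021).
Berry--Esseen bounds for multivariate nonlinear statistics with applications to M-estimators and stochastic gradient descent algorithms.
arXiv:2102.04923.

\bibitem[Zhang et~al.(2025)]{ZHCX25}
Zhang, Y., Huo, D., Chen, Y. and Xie, Q. (2025).
A piecewise Lyapunov analysis of sub-quadratic SGD: applications to robust and quantile regression.
arXiv:2504.08178.

\end{thebibliography}

\end{document}
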